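\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\tN}{{\tilde N}}
\newcommand{\tR}{{\tilde R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Localized energy estimates on rapidly rotating black holes]
{Mode stability and localized energy estimates on rapidly rotating
Myers-Perry space-times of large odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider subextremal Myers-Perry black holes of odd dimension on which
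no single plane of rotation dominates. The angular momenta need not be
small or equal. In all sufficiently large odd dimensions the class contains
every subextremal black hole with comparable angular momenta, however close
to extremality. On these backgrounds we prove mode stability for the
Klein-Gordon equation of any mass, and a localized energy estimate for the
wave equation. No Whiting transformation is used. The proof instead relies
on the fact that the angular eigenfunctions have only real zeros, which
forces a thick potential barrier at every superradiant frequency.
\end{abstract}

\maketitle

\section{Introduction}

The goal of this article is to prove localized energy estimates, and the
mode stability on which they rest, for $(1+2n)$-dimensional Myers-Perry
black holes \cite{MP} whose angular momenta are neither small nor equal.

We begin with the flat estimate. Put
\[\|u\|_{LE}=\sup_j 2^{-j/2}\|u\|_{L^2(r\approx 2^j)},\qquad
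\|h\|_{LE^*}=\sum_j 2^{j/2}\|h\|_{L^2(r\approx 2^j)},\]
where the $L^2$ norms are taken in space and time, and let
$\|u\|_{LE^1}=\|\partial u\|_{LE}+\|r^{-3/2}u\|_{L^2}$. In four or more
space dimensions one has
\begin{equation}\label{flat}
\|\partial u\|_{L^\infty L^2}+\|u\|_{LE^1}\lesssim
\|\partial u(0)\|_{L^2}+\|\Box u\|_{LE^*}.
\end{equation}
This goes back to \cite{M}, and it persists for small asymptotically flat
perturbations of the metric \cite{MS}, \cite{MT}.

A black hole traps null geodesics, so some loss in \eqref{flat} is
unavoidable \cite{Sb}. Estimates with a loss were proved on the
Schwarzschild space-time in, e.g., \cite{DR}, \cite{MMTT}, and on slowly
rotating Kerr space-times in, e.g., \cite{TT}, \cite{AB}, \cite{DR2}. At
large angular momentum, superradiance is no longer a small effect. The full
subextremal Kerr family was treated in \cite{DRS} using two facts.
Superradiant frequencies are not trapped, and there are no modes on the real
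axis \cite{SR1}. The second fact was obtained from Whiting's integral
transformation \cite{W}. It is fragile: on Kerr, a mass term can produce
exponentially growing solutions \cite{SR2}.

In higher dimensions the static case was settled in \cite{LM} and
\cite{Sch}. Laul, Metcalfe, Tikare, and Tohaneanu \cite{LMTT} treated
$(1+4)$-dimensional Myers-Perry space-times with small angular momenta. In
that dimension the radial equation is still of Heun type, and massless mode
stability is now known for all subextremal parameters \cite{CPWZ},
\cite{GG}. The trapping and the late time tails are analyzed in \cite{P}.
The wave equation separates in every dimension \cite{FKK}. However, the
radial equation then has $n$ finite singular points, in general complex,
and $n-1$ separation constants, and no analog of Whiting's transformation is
known. New obstructions also appear. Stably trapped null geodesics have been
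found in six dimensions \cite{Ig}, and there is numerical evidence of
gravitational instability for equal angular momenta in nine dimensions
\cite{DFMRS}.

Let $a_1,\dots,a_n$ be the rotation parameters, let $r_+$ be the radius of
the event horizon, and set $w_i=r_+^2/(r_+^2+a_i^2)$. The surface gravity
is $(\sum w_i-1)/r_+$, and the black hole is subextremal when this is
positive. Our main result, Theorem \ref{main}, says that mode stability
holds for every mass, and that the wave equation satisfies a localized
energy estimate, on each subextremal black hole with
\begin{equation}\label{hyp}
\max_i w_i\le \e\sum_i w_i .
\end{equation}
Here $\e>0$ is an absolute constant. It does not depend on the dimension,
the size of the $a_i$, or the distance to extremality. Each of the following
implies \eqref{hyp}:
\begin{itemize}
\item for some $C\ge1$, at least $C^2/\e$ of the $|a_i|$ are at most
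$C\min_j|a_j|$, the others being arbitrary;
\item $|a_i|\ge \e^{-1/2}r_+$ for all $i$;
\item the surface gravity is at least $1/(\e r_+)$.
\end{itemize}
Thus for large $n$ the whole subextremal range is covered when the $a_i$ are
comparable, as are open sets of parameters with arbitrarily large angular
momenta.

The result has limits. Condition \eqref{hyp} forces $n\ge1/\e$, and we have
not computed $\e$. We therefore do not settle the problem in low odd
dimensions, or when a few planes dominate. Also, our estimate loses one time
derivative, and we make no attempt to sharpen this as in \cite{TT},
\cite{LMTT}.

The central step is to exclude real superradiant modes. As in Hintz's recent
proof for Kerr-de Sitter \cite{H}, we split the radial line where the
frequency matches the local angular velocity, and we compare bounds for
$\Re(R'\bar R)$ that come from the two ends. With many separation constants,
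such bounds require precise information about the angular spectrum. An
electrostatic argument in the style of Stieltjes gives the angular
eigenvalue a partial fraction expansion with signed residues. We use this
expansion in two ways. It absorbs the lower order terms of the flat part of
the equation, which grow with the dimension. It also shows that a
superradiant wave can become oscillatory again near the black hole only when
its frequency is large.

The article is organized as follows. In Section 2 we introduce the metric,
study the angular spectrum, and describe the trapping. In Section 3 we
exclude real modes. In Section 4 we define the energies and state Theorem
\ref{main}, which is proved in Section 5.

\section{The metric}

Let $0\le a_1\le\dots\le a_n$, $M>0$, and $x=r^2$. Write the points of
$\mathbb S^{2n-1}\subset\mathbb C^n$ as $\theta_i=|\theta_i|e^{i\phi_i}$,
and set
\[v_i=\frac1{x+a_i^2},\qquad \Pi=\prod_i(x+a_i^2),\qquad \Delta=\Pi-Mx,\qquad
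\varrho=\sum_i|\theta_i|^2v_i .\]
The Myers-Perry line element is
\[ds^2=-dt^2+\frac{M}{\Pi\varrho}\Bigl(dt-\sum a_i|\theta_i|^2d\phi_i\Bigr)^2
+\frac{\Pi\varrho}{4\Delta}\,dx^2+\sum(x+a_i^2)|d\theta_i|^2 .\]
Unless stated otherwise, a prime denotes $d/dx$. Subextremality means that
the convex function $\Delta$ has a root $x_+>0$ with $\Delta'(x_+)>0$. We
abbreviate
\[N=\frac{\Pi'}{\Pi}=\sum v_i,\qquad w=xN,\qquad G=\frac{Mx}{\Pi},\qquad
F=1-G,\qquad d=\frac{\Delta'}{\Delta}.\]

We assume \eqref{hyp} throughout, with $\e$ sufficiently small. In Sections
2 and 3 all implicit constants are absolute. On $x>x_+$ the functions $w$,
$F$, and $N/v_1$ are nondecreasing, and $w>1$. Hence
\begin{equation}\label{basic}
v_1\le\e N,\qquad \frac1x\le N\le d,\qquad (1-\e)N\le\frac{\Pi''}{\Pi'}\le N .
\end{equation}
If $w(x)\le W\le1/(2\e)$, then $xv_1\le1/2$ and $N(x_+)\le2N(x)$. So
\begin{equation}\label{near}
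w(x)\le W\le 1/(2\e)\quad\Longrightarrow\quad x\le2Wx_+ .
\end{equation}
By a Stieltjes function we mean a finite sum $H=\sum c_j/(x+\gamma_j)$ with
$c_j\ge0$ and $\gamma_j\ge a_1^2$. Such a function satisfies
$|H^{(k+1)}|\le(k+1)v_1|H^{(k)}|$. We use this without comment.

Let $\Omega_{jk}$, $1\le j<k\le2n$, be the rotations of $\R^{2n}$, and let
$v_{(j)}=v_i$ when the $j$th axis lies in the $i$th plane. Then
\begin{equation}\label{box}
\varrho\,\Box=\frac4\Pi\partial_x\Delta\partial_x
-\frac M\Delta\Bigl(\partial_t+\sum a_iv_i\partial_{\phi_i}\Bigr)^2
-\varrho\,\partial_t^2+\sum_{j<k}v_{(j)}v_{(k)}\Omega_{jk}^2 .
\end{equation}
Fix a mass $\m\ge0$ and a frequency $\omega\in\R$, and put
$\E=\omega^2-\m^2$. The self-adjoint elliptic operators
\[\mathbf U(x)=\E\varrho+\sum v_{(j)}v_{(k)}\Omega_{jk}^2\]
on the sphere commute with each other and with the $\partial_{\phi_i}$. They
do not involve $M$. They are the operators that separate the flat Helmholtz
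equation in ellipsoidal coordinates; see \cite{FKK}, \cite{BT}. Let $Y$ be a
joint eigenfunction, with azimuthal numbers $m\in\Z^n$ and
$\mathbf U(x)Y=U(x)Y$.

\begin{lemma}\label{angular}
There are $p_i>0$ with $\sum p_i=1$ and a Stieltjes function $T$ so that,
with $P=\sum p_iv_i$, $\psi=1/P$, and $\Gamma=\Pi P$, we have
\begin{equation}\label{S}
S:=-\psi U=B+T-\E,\qquad B=\sum\frac{m_i^2v_i}{p_i}.
\end{equation}
Moreover, on $x>0$ the following hold.

(i) With $\pi_i=p_iv_i/P$,
\[PT\ge\Bigl(\sum\frac{v_i^2}{\pi_i}-N^2\Bigr)
+2\sum\frac{|m_i|v_i^2(1-\pi_i)}{\pi_i}.\]

(ii) The function $T_1=T+4\Gamma^{-1/2}(\psi(\Gamma^{1/2})')'$ is
nonincreasing and convex.
\end{lemma}

Both terms on the right of (i) are nonnegative, since $\sum\pi_i=1$.

\begin{proof}
Suppose first that the $a_i$ are distinct. Then
$U=\sum(c_iv_i-m_i^2v_i^2)$ with $\sum c_i=\E$. The separating coordinates
on the sphere are the $\phi_i$ and the $n-1$ zeros of
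$x\mapsto\varrho(x,\theta)$. The $\nu$th zero ranges over
$I_\nu=(-a_{\nu+1}^2,-a_\nu^2)$. As a function of this zero, $Y$ is a
bounded solution of
\[4(\Pi Y')'+\Pi UY=0 .\]
The exponents at $-a_i^2$ are $\pm|m_i|/2$. So on $I_\nu$ we have
$Y=\varphi\prod|x+a_i^2|^{|m_i|/2}$, with $\varphi$ analytic at both
endpoints. The analytic solution at an endpoint is unique up to a factor,
and it does not vanish there. These functions therefore glue to a real
entire solution of
\[\varphi''+\sum(|m_i|+1)v_i\,\varphi'+\sum\tilde c_iv_i\,\varphi=0,
\qquad \sum\tilde c_i=\E/4 .\]

We claim that all zeros $\xi_k$ of $\varphi$ are real. If $\E=0$, infinity
is a regular singular point and $\varphi$ is a polynomial. Otherwise, with
$z=\sqrt{\E x}$, the standard asymptotics in $\Re z\ge0$ give
\[\varphi=Cz^{-b}\bigl(\cos(z+c)+O(e^{|\Im z|}/|z|)\bigr),\qquad b,c\in\R .\]
By Rouch\'e's theorem and symmetry, all large zeros are real. In either case
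$\varphi$ has order at most $1/2$, so $\varphi'/\varphi=\sum(x-\xi_k)^{-1}$.
At a zero $\xi_l$ the equation reads
\[\sum_{k\ne l}\frac2{\xi_l-\xi_k}+\sum_i\frac{|m_i|+1}{\xi_l+a_i^2}=0 .\]
If there were nonreal zeros, one of largest imaginary part would violate
this identity. The claim follows.

The logarithmic derivative of $|\Pi|^{1/2}Y$ is
\[y=\frac12\sum(|m_i|+1)v_i+\sum\frac1{x-\xi_k},\]
and $Q:=U-N^2-2N'=-4y'-4y^2$. Since $y$ has positive residues, it has a zero
$x_\nu$ in each $I_\nu$. At that point
\begin{equation}\label{laguerre}
Q\ge2\sum(|m_i|+1)v_i^2,\qquad\text{that is,}\qquad
U\ge U_0:=N^2+2\sum|m_i|v_i^2 .
\end{equation}
Define $\Gamma=\prod(x-x_\nu)$ and $P=\Gamma/\Pi$. By interlacing,
$P=\sum p_iv_i$ with $p_i>0$ and $\sum p_i=1$. The residue of $\psi$ at
$x_\nu$ is $-r_\nu$, where $1/r_\nu=\sum p_iv_i(x_\nu)^2$. Partial fractions
give \eqref{S} with $T=\sum r_\nu U(x_\nu)/(x-x_\nu)$. They also give
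\[\psi U_0=\sum\frac{(1+2|m_i|)v_i}{p_i}-\sum\frac{r_\nu U_0(x_\nu)}{x-x_\nu}.\]
Together with \eqref{laguerre}, this proves (i).

The rational function $T_1$ vanishes at infinity and has poles only at the
$x_\nu$. It can be rewritten as
\[T_1=T+\psi(N^2+2N')-2\psi''+\psi'^2/\psi .\]
Fix $\nu$ and put $z=x-x_\nu$. Let $\bar v$ and $\varsigma$ be the mean and
the variance of the numbers $v_i(x_\nu)$ with respect to the weights
$r_\nu p_iv_i(x_\nu)^2$. Then
$\psi=-r_\nu z^{-1}(1+\bar vz-\varsigma z^2+\dots)$, and the principal part
of $T_1$ is
\[r_\nu\Bigl(\frac3{z^3}+\frac{\bar v}{z^2}+\frac cz\Bigr)
=r_\nu\int_0^\infty e^{-sz}\Bigl(\frac32s^2+\bar vs+c\Bigr)ds,\qquad
c=Q(x_\nu)-3\varsigma-\bar v^2 .\]
Let $b_+>0$ and $-b_-<0$ be the largest and the smallest of the
$v_i(x_\nu)$. Then $\varsigma\le(b_+-\bar v)(\bar v+b_-)$, and
$Q(x_\nu)\ge2(b_+^2+b_-^2)$ by \eqref{laguerre}. Hence
\[c-\tfrac16\bar v^2\ge2(b_+-b_-)^2-3(b_+-b_-)\bar v+\tfrac{11}6\bar v^2\ge0 .\]
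The integrand is thus nonnegative, and (ii) follows.

If some of the $a_i$ coincide, approximate them by distinct values. The
joint spectrum depends continuously on the parameters, so $U$ is a limit of
joint eigenvalues of the approximating problems. Along the sequence $B+T$
stays bounded, and (i) keeps the $p_i$ away from zero. All assertions pass
to the limit along a subsequence.
\end{proof}

The function $e^{-i\omega t}R(x)Y$ solves $(\Box-\m^2)u=0$ precisely when
\begin{equation}\label{radial}
(\Delta R')'+\Gamma V_0R=0,\qquad 4V_0=K-S,\qquad
K=\frac{M\psi(\omega-A)^2}{\Delta},
\end{equation}
where $A=\sum a_im_iv_i$. Introduce
\[\beta=-B',\qquad \omega_i=\frac{a_im_iv_i}{p_i},\qquad
Z=\sum p_i(\omega_i-A)^2+T .\]
Then $A=\sum p_i\omega_i$ and $B=x\beta+\sum p_i\omega_i^2$. Using also the
Schwarz inequality, we get
\begin{equation}\label{CS}
S\ge x\beta+Z+A^2-\omega^2,\qquad |A'|\le\sqrt{\beta P},\qquad
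|A''|\le2v_1\sqrt{\beta P}.
\end{equation}
Suppose that $A(x_*)=\omega$. As $\sum p_i\omega_i^2$ is nonincreasing, it
is at least $\omega^2$ for $x\le x_*$. Therefore
\begin{equation}\label{Sin}
S\ge x\beta+T\ge-xS'\qquad\text{for }x\le x_* .
\end{equation}

The next lemma describes the trapping. We shall also apply it to high
frequency limits of \eqref{radial}. For this reason we allow $p_i\ge0$,
$B=\sum b_i^2v_i$, and $A=\sum a_i\sqrt{p_i}\,b_iv_i$ with arbitrary real
$b_i$. The bounds for $A'$ and $A''$ in \eqref{CS}, as well as \eqref{Sin},
remain true.

\begin{lemma}\label{trap}
Unless $\omega$, $B$, and $T$ all vanish, every critical point of $V_0$ in
$x>x_+$ is a nondegenerate minimum. In particular there is at most one.
\end{lemma}

\begin{proof}
Put $\delta=1-\sqrt{M/\Pi'}\in(0,1)$ and $\sigma_0=\delta^2\Pi'/\Delta$, so
that $d+\sigma_0=2\delta\Pi'/\Delta$. Since $\Pi'$ has only real zeros,
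$\Pi''/\Pi'$ decreases. Using $\Pi'$ as the variable of integration,
\[\Delta=\int_{x_+}^x(\Pi'-M)\le\frac{\Pi'}{\Pi''}\int_M^{\Pi'}
\Bigl(1-\frac Ms\Bigr)ds\le\frac{2\Pi'^2}{\Pi''}\,\delta^2\Bigl(1-\frac\delta3\Bigr).\]
The last step follows by integrating
$-(1-\delta)\log(1-\delta)\le\delta-\delta^2/2$. Since also
$d\ge\delta\Pi'/\Delta$, we conclude that for all $x>x_+$,
\begin{equation}\label{delta}
\sqrt{\frac{2\Delta''}\Delta}\le d+\frac23\sigma_0,\qquad
\sigma_0\ge\frac N3,\qquad d^2\ge\frac{\sigma_0M}{\Delta}\ge\frac{NM}{3\Delta}.
\end{equation}

Let $x$ be a critical point. If $A(x)=\omega$, then $S'(x)=0$, which is the
excluded case. Otherwise add a constant to $S$ so that $V_0(x)=0$. Then
$X=\Delta PS$ is positive at $x$, and $\sqrt M|\omega-A|-\sqrt X$ has a
double zero there. We must show that $(\sqrt X)''<-\sqrt M|A''|$.

Let $\sigma=-(PS)'/(PS)\ge\beta/S$. The tangency and \eqref{CS} give
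$|d-\sigma|\le2\sqrt{\sigma M/\Delta}$, which implies $\sigma\ge\sigma_0$.
Also $(PS)''\le4v_1\sigma PS$. By \eqref{delta},
\[\frac{2(\sqrt X)''}{\sqrt X}\le\frac{\Delta''}{\Delta}-\frac{(d+\sigma)^2}2
+4v_1\sigma\le-\Bigl(\frac16-4\e\Bigr)\sigma d,\]
while
\[\frac{2\sqrt M|A''|}{\sqrt X}\le4v_1\sqrt{\frac{\sigma M}{\Delta}}
\le\frac{4v_1\sigma d}{\sigma_0}\le12\e\,\sigma d .\]
This proves the lemma.
\end{proof}

\section{Real frequencies}

A solution of \eqref{radial} is called ingoing if
\[R\in(x-x_+)^{-i\kappa}C^\infty([x_+,\infty)),\qquad
\kappa=\frac{(\omega-A)\sqrt{M\Pi}}{2\Delta'}\Big|_{x=x_+}.\]
When $|\omega|>\m$, it is called outgoing if it is asymptotic to a multiple
of $r^{\frac12-n}e^{i\operatorname{sgn}(\omega)\sqrt\E\,r}$. When
$|\omega|\le\m$, it is called outgoing if $\partial_rR$ and $R/r$ lie in
$L^2(r^{2n-1}dr)$ near infinity.

\begin{theorem}\label{real}
For real $\omega$, a solution of \eqref{radial} that is both ingoing and
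outgoing vanishes.
\end{theorem}

Suppose that $R\ne0$. After conjugating, we may take $\omega\ge0$. The flux
$\Delta\Im(R'\bar R)$ is constant, and it has the sign of $A(x_+)-\omega$.

If $\omega\le\m$, the flux vanishes, so $\omega=A(x_+)$. Then
$V_0(x_+)\le0$ by \eqref{Sin}, and $V_0\to\E/4\le0$ at infinity. Lemma
\ref{trap} gives $V_0\le0$ everywhere; in the case excluded there, $V_0$ is
constant. Multiplying \eqref{radial} by $\bar R$ and integrating, we get
$R=0$.

We may thus assume that $\omega>\m$. The flux is then positive, so
$\omega<A(x_+)$, and $A(x_*)=\omega$ for some $x_*>x_+$. We rescale so that
$x_*=1$, and we mark values at this point with a star.

Put $\tR=\Gamma^{1/2}R$, $f=\Delta/\Gamma=\psi F$, and $\tN=\Gamma'/\Gamma$.
The function $\tN$ is Stieltjes, and $N-v_1\le\tN\le N$. We have
\begin{equation}\label{V}
(f\tR')'+V\tR=0,\qquad
V=V_0-\tfrac12(f\tN)'-\tfrac14f\tN^2\le V_0-\tfrac15fN^2,
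\end{equation}
where we used that $f$ increases. We shall obtain a contradiction by
estimating
\[\Theta=\frac{\Re(\tR'/\tR)}{\Im(\tR'/\tR)}\]
from both ends. The denominator is positive because the flux is.

We first examine $K$ on $x>1$. Let $\tau=x-1$ and $z=1+\tau N_*\ge x$. We
factor
\[K=\gamma\alpha^2,\qquad \gamma=\frac{M\tau^2}\Delta=\frac{G\tau^2}{xF},
\qquad \alpha=\sqrt\psi\sum a_im_iv_iv_{i*}.\]
Since $P_*/P\le1+\tau v_{1*}$, the Schwarz inequality gives
\begin{equation}\label{alpha}
\alpha^2\le\beta\min(x,1+\e z),\qquad
|\alpha^{(j)}|\lesssim v_1^j\sqrt{x\beta},\quad j=1,2 .
\end{equation}
Let $e_k$ be the elementary symmetric functions of the $v_{i*}$, so that
$e_1=N_*\ge1$, and let $e(\tau)=\sum_{k\ge2}e_k\tau^{k-2}$. Expanding $\Pi$
at $x=1$ yields
\[\frac{G_*}{\gamma}=\frac{1-G_*}{\tau^2}+\frac{N_*-G_*}{\tau}+e(\tau).\]
From $ke_k\le e_1e_{k-1}$ we get $e'\le N_*e$. From \eqref{basic} we get
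$e_k\gtrsim N_*^k$ for $k\le8$. By Newton's inequalities $k!\,e_k$ is
log-concave in $k$, so $e_1e_{k+3}\le\frac23e_{2+j}e_{2+k-j}$ for
$0\le j\le k$. Comparing coefficients, $N_*e'\le\frac23e^2$. Since sums of
log-convex functions are log-convex, these facts give
\begin{equation}\label{gamma}
\gamma\lesssim\frac1{N_*^2z^6},\qquad \gamma'\ge-\frac23,\qquad
-N_*\le\frac{\gamma'}\gamma\le\frac2\tau,\qquad
\gamma''\le\frac{\gamma'^2}\gamma+N_*^2\gamma .
\end{equation}

The number $\mu=P_*\beta_*$ is positive, as $A_*=\omega\ne0$. It measures
the squared frequency of the wave near $x=1$. Below, $\Lambda$ is a large
absolute constant, and $\e$ is chosen after $\Lambda$. The first lemma shows
that the barrier is long unless this frequency is large.

\begin{lemma}\label{barrier}
(i) There is an absolute $C_0$ so that $V_0<0$ on $[1,3/2]$ if $N_*\ge C_0$.

(ii) If $N_*\le\Lambda$ and $\mu\le\Lambda$, then $V_0<0$ on $[1,\Lambda]$.
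\end{lemma}

\begin{proof}
By \eqref{alpha} and \eqref{gamma}, $K\lesssim N_*^{-2}\beta_*$. By the
convexity of $S$ and \eqref{Sin},
\begin{equation}\label{Sout}
S\ge(1-\tau)S_*\ge(1-\tau)\beta_*,\qquad 0\le\tau\le1 .
\end{equation}
This proves (i). In case (ii) we have $v_{1*}\le\e\Lambda\ll1/\Lambda$.
Convexity and \eqref{CS} give, on $[1,\Lambda]$,
\[S\ge Z_*-\tau(\beta_*+v_{1*}Z_*)\ge\tfrac12Z_*-\Lambda\beta_* .\]
So it suffices to show that $\beta_*/Z_*\to0$ as $\e\to0$. For the rest of
the proof everything is evaluated at $x=1$. With $\zeta=P\omega$, we claim
that
\begin{equation}\label{zp}
PZ\gtrsim v_1^{-1/2}\min(\zeta^2,1).
\end{equation}
Let $\mathcal I=\{i:|\omega_i|<\omega/2\}$ and
$\pi_{\mathcal I}=\sum_{\mathcal I}\pi_i$. The first term in $Z$ gives
$PZ\ge\zeta^2\pi_{\mathcal I}/(4v_1)$, so we may assume that
$\pi_{\mathcal I}\le\sqrt{v_1}$. If $\sum_{\mathcal I}v_i\ge N/2$, the first
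term in Lemma \ref{angular}(i) is at least
$N^2(\frac1{4\pi_{\mathcal I}}-1)\gtrsim v_1^{-1/2}$. Otherwise consider the
$i\notin\mathcal I$ with $\pi_i\le1/2$. The last condition removes at most
one index, so these $v_i$ sum to at least $N/4$. For each of them,
\[\frac{|m_i|v_i^2}{\pi_i}=\frac{P|\omega_i|}{a_i}\ge\frac{\zeta\sqrt{v_i}}2
\ge\frac{\zeta v_i}{2\sqrt{v_1}} .\]
The second term in Lemma \ref{angular}(i) is then at least
$\zeta/(8\sqrt{v_1})$. This proves \eqref{zp}.

Finally $\beta=\sum p_i\omega_i^2/a_i^2$ and $a_i^{-2}\le2v_i$, so
$\mu\le4v_1PZ+4\zeta^2$. We combine \eqref{zp} with this bound if
$\zeta\le1$, and with $\mu\le\Lambda$ if $\zeta\ge1$. In both cases
$\beta\lesssim\Lambda\sqrt{v_1}\,Z$.
\end{proof}

Next we follow the solution out from the horizon. We use an invariant disk
for the Riccati flow, in the spirit of \cite{FS}. Let $\e_1=\e^{1/4}$.

\begin{lemma}\label{inner}
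If $V_0\le0$ on $[1,b]$, then $\Re(\tR'/\tR)\ge-8\e_1N/\sqrt F$ on $[1,b]$.
\end{lemma}

\begin{proof}
Let $y=x-x_+$, $D=\Delta/y$, and $d_1=D'/D\le d$. The Taylor coefficients of
$D$ at $x_+$ are nonnegative. Hence
\begin{equation}\label{D}
\frac{(\Delta d_1)'}{\Delta}\ge\frac{d_1}y=\frac{D'}{\Delta}
\ge\frac{\Pi''(x_+)}{2\Delta}\ge\frac\Xi3,\qquad \Xi:=\frac{NM}\Delta .
\end{equation}
By convexity $\Pi''(x-s)\ge(1-Ns)\Pi''(x)$, and so
$\Delta\ge\frac16\Pi''\min(y,1/N)^2$. Also $D'\le\Pi''/2$ and $d\le N/F$.
Treating $yN\le1$ and $yN\ge1$ separately, we find
\begin{equation}\label{d1}
d_1\le\frac3y+7N,\qquad d_1\sqrt F\le7N,\qquad
F\ge\frac17\ \text{ if }yN\ge1 .
\end{equation}

Let a dot denote $\Delta\,d/dx$, and let
$\mathcal L=\partial_x^2+d\,\partial_x$. Equation \eqref{radial} reads
$\ddot R+\frac14\Pi HR=0$, where
\[H=\vartheta^2-X,\qquad \vartheta=\sqrt M(A-\omega),\qquad X=\Delta PS .\]
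Let $x_1<1$ be the first zero of $H$ in $x>x_+$. On $[x_+,x_1)$ we have
$\vartheta>0$, and we define
\[k=\tfrac12\sqrt{\Pi H},\qquad g_1=2D^{\e_1}H^{-1/2},\qquad
g_2=D^{-\e_1}\Pi^{-1/2}.\]
Thus $kg_1g_2=1$. We claim that $\ddot g_2<0\le\ddot g_1$.

With $\ell=N/2+\e_1d_1$, the bounds \eqref{basic}, \eqref{D}, and \eqref{d1}
give
\begin{equation}\label{g2}
-\frac{\mathcal Lg_2}{g_2}=\frac{(\Delta\ell)'}{\Delta}-\ell^2\ge\frac{dN}8
\qquad\text{for all }x>x_+ .
\end{equation}

We turn to $g_1$. The polynomial $x\Delta'-2\Delta$ is positive at $x_+$,
and its nonconstant coefficients are nonnegative. Hence $d\ge2/x$. Since
$w^2\ge4(w-1)$ and $xd-1=(w-1)/F$, it follows that
\[\frac{\Delta''}{\Delta}\ge\frac{(1-\e)w^2}{x^2F}\ge\frac{2(1-\e)d}{x}.\]
By \eqref{Sin}, $PS$ is positive and convex on $x\le1$, and
$\sigma=-(PS)'/(PS)\le v_1+1/x$. Therefore
\[X'\ge0,\qquad
\mathcal LX\ge\Bigl(\frac{\Delta''}\Delta+d^2-3d\sigma\Bigr)X\ge\frac{d^2}3X .\]
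From \eqref{CS} and \eqref{Sin} we have
$|\vartheta''|\le2\e d\sqrt{\Xi X}$. Since $A>\omega>0$, we also have
$Z\le S$ and
\[A'=-\sum p_i(\omega_i-A)v_i-AP\le\sqrt{v_1PS},\qquad\text{so}\qquad
\vartheta'\le\sqrt{\e\,\Xi X}.\]
If $\vartheta'\le0$, then $H'^2/H\ge4\vartheta'^2$ because $X'\ge0$. If
$\vartheta'>0$, then $\vartheta'^2\le\e\,\Xi X$. We insert these bounds into
\[\mathcal LH=2\vartheta'^2+2\vartheta\vartheta''+2d\vartheta\vartheta'-\mathcal LX .\]
Using $\vartheta^2=H+X$, and $\Xi\le3d^2$ from \eqref{delta}, we obtain
\[\mathcal LH-\frac{H'^2}H\le C\sqrt\e\,(d^2X+\Xi H)-\frac{d^2}3X
\le C\sqrt\e\,\Xi H .\]
By \eqref{D}, $\mathcal L\log g_1\ge(\e_1/3-C\sqrt\e)\Xi\ge0$. This proves
the claim.

Now set
\[R_j=g_j\dot R-\dot g_jR-ikg_jR,\qquad I=\Re(R_1\bar R_2),\qquad
W=\dot g_1g_2-g_1\dot g_2 .\]
From $kg_1g_2=1$ one computes $\dot R_1=-\ddot g_1R-ik(g_1/g_2)R_2$, and the
same with the indices exchanged. Moreover $WR=g_1R_2-g_2R_1$. Hence
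\[W\dot I-\dot WI=-g_1\ddot g_1|R_2|^2+g_2\ddot g_2|R_1|^2\le0 .\]
The function $W$ is increasing, and by \eqref{g2} it has a simple zero at
$x_+$. The ingoing condition gives $R_j=O(y)$. Thus $I/W\to0$ at the
horizon, and $I\le0$ on $(x_+,x_1)$. This says that $\dot R/R-ik$ lies in
the disk with diameter $[\dot g_2/g_2,\dot g_1/g_1]$. In particular
\begin{equation}\label{ric}
\Re(\dot R/R)\ge\dot g_2/g_2 .
\end{equation}

By Lemma \ref{trap}, $V_0\le0$ on all of $[x_1,b]$. On that interval the
left side of \eqref{ric} satisfies $\dot q\ge-q^2$, and by \eqref{g2} the
right side satisfies $\dot q\le-q^2$. So \eqref{ric} persists up to $b$. It
gives $\Re(\tR'/\tR)\ge-v_1/2-\e_1d_1$, and \eqref{d1} finishes the proof.
\end{proof}

The last lemma follows the solution in from infinity.

\begin{lemma}\label{outer}
There is $x_2>1$ so that $V<0$ on $[1,x_2)$ and $V>0$ on $(x_2,\infty)$.
Moreover $\Theta(x_2)\le2e^3$.
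\end{lemma}

\begin{proof}
Write $f=\psi-\chi$, where $\chi=Mx/\Gamma=G\psi$. Then \eqref{V} becomes
\begin{equation}\label{split}
4V=\E-B-T_1+K+K_1,\qquad K_1=-\chi\bigl(\tN^2-2\tN/x-2\tN'\bigr).
\end{equation}
Since $\chi'/\chi=1/x-\tN$,
\[K_1'=\chi N^3\bigl(1+O(\e+1/w)\bigr),\qquad
K_1''=-\chi N^4\bigl(1+O(\e+1/w)\bigr).\]
Let $w_0$ be a large absolute constant, chosen before $\Lambda$. We call a
point $x\ge1$ near if $w(x)\le w_0$, and far otherwise. At far points
$K_1'\ge0\ge K_1''$. Near points lie in $[1,2w_0]$ by \eqref{near}, and
there $|K_1'|+|K_1''|+|f''|\lesssim\psi$. Constants in estimates at near
points may depend on $w_0$. If $V\ge0$ at some near point, then Lemma
\ref{barrier}(ii) forces $\mu>\Lambda$. Hence
\begin{equation}\label{margin}
\beta\gtrsim\Lambda\psi\qquad\text{at near points where }V\ge0 .
\end{equation}

\emph{Derivatives of $V$.} Consider a point $x>1$ where $V\ge0$. By
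\eqref{alpha} and \eqref{gamma},
\[K'\ge\max(\gamma',0)\,\alpha^2-\bigl(\tfrac23+C\e\bigr)\beta,\qquad
K''\le\frac98\frac{\gamma'^2}{\gamma}\alpha^2+C\gamma N_*^2x\beta .\]
By \eqref{split}, Lemma \ref{angular}(ii), and \eqref{margin}, it follows
that
\begin{equation}\label{V1}
4V'\ge\tfrac18\beta+\max(\gamma',0)\,\alpha^2>0 .
\end{equation}
As $V(1)<0$ and $V\to\E/4>0$, this gives the existence of $x_2$.

Now let $x>x_2$. If $\gamma'\le0$ or $\tau\ge1$, then
$|\gamma'|\le2N_*\gamma$, and the first term in the bound for $K''$ can be
absorbed into the second. Otherwise $4V\le K$ by \eqref{Sout}, and
\eqref{V1} gives $\gamma'^2\alpha^2/\gamma\le4V'^2/V$. In all cases,
\begin{equation}\label{V2}
V''\le\frac98\frac{V'^2}V+cV',
\end{equation}
where $c=C\gamma N_*^2x$ at far points and $c=C$ at near points.

\emph{Concavity of $\sqrt f$.} Let
\[\nu=-\frac{(\sqrt f)''}{\sqrt f}=\frac{f'^2-2ff''}{4f^2}.\]
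The function $\psi$ is a linear function minus a Stieltjes function. So
$\psi''\le0$ and $\psi'''\le6v_1^3\psi$. Where $w\ge5/2$ we have
$\chi''=\chi(\tN^2-\tN'-2\tN/x)\ge\chi N^2/6$, and hence
\begin{equation}\label{nu}
\nu\ge\frac{GN^2}{12F}.
\end{equation}
Where $x\ge x_+$ and $w\le5/2$, we have
$\chi'''=\chi N^3(3/w-1+O(\e))\ge\chi N^3/6$. There $G\gtrsim1$, by
\eqref{near} and $G'/G=(1-w)/x$, and so $f'''\le0$. Since
$(f'^2-2ff'')'=-2ff'''$ and $f(x_+)=0$, we conclude that $\nu\ge0$
everywhere.

\emph{The adiabatic parameter.} On $x>x_2$ put $k=\sqrt{fV}$ and
\[\eta=\frac{fk'}{k^2}=\frac{(\sqrt f)'}{\sqrt V}+\frac{\sqrt f\,V'}{2V^{3/2}}>0 .\]
This tends to $\infty$ at $x_2$ and to $0$ at infinity. By \eqref{V2},
\begin{equation}\label{eta}
\eta'\le\frac{\sqrt f}{2\sqrt V}\Bigl(-2\nu+c\frac{V'}V-\frac38\frac{V'^2}{V^2}\Bigr)
\le\frac{\sqrt f}{\sqrt V}\Bigl(\frac{c^2}3-\nu\Bigr).
\end{equation}
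At a far point, $w_0<N_*+\tau N_*$. If $N_*\ge w_0/2$, then $\tau\ge1/2$ by
Lemma \ref{barrier}(i). So in every case $z\ge w_0/4$. Using $N\ge N_*/x$,
\eqref{gamma}, and \eqref{nu}, we get
\[c^2/\nu\lesssim\gamma N_*^2x^3\tau^2\lesssim1/z ,\]
with constants independent of $w_0$. Thus $\eta'\le0$ at far points, once
$w_0$ is large.

At a near point, $\eta'>0$ requires $V'/V\lesssim1$ and $\nu\lesssim1$. The
first bound, with \eqref{margin} and \eqref{V1}, gives $V\gtrsim\Lambda\psi$.
The second gives $f'^2\lesssim f\psi$. So at such a point
$\eta+\eta'\lesssim\Lambda^{-1/2}$. For large $\Lambda$ there is therefore a
point $x_3$ with $\eta(x_3)=1$ and the following properties. On $(x_2,x_3]$,
$\eta$ is nonincreasing. On $[x_3,\infty)$, $\eta\le1$ and its total
variation is at most $3$.

\emph{The Riccati flow.} The function $\xi=f\tR'/(k\tR)$ has $\Im\xi>0$,
tends to $i$ at infinity, and solves $f\xi'=-k(\xi^2+\eta\xi+1)$. A direct
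computation shows that
\[J=\frac{|\xi-i|^2}{\Im\xi}+\eta\Theta\qquad\text{satisfies}\qquad
J'=\eta'\Theta .\]
Where $\eta\le1$ we have $|\Theta|\le J+2$. Since $J\to0$ at infinity,
Gronwall's inequality gives $J(x_3)\le2e^3$. On $(x_2,x_3]$ we have
$\Theta\le J/\eta$, and so $(J/\eta)'=(\Theta-J/\eta)\eta'/\eta\ge0$. Hence
$\Theta\le J(x_3)$ there, and we let $x\to x_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
We claim that there are an interval $I=[b-2l,b]\subset[1,\infty)$ and a
constant $V_1>0$ so that $V_0\le0$ on $[1,b]$ and
\begin{equation}\label{thick}
V\le-V_1,\qquad 128\,\e_1^2\psi N^2\le V_1,\qquad l\sqrt{V_1/f}\ge3
\qquad\text{on }I .
\end{equation}

Suppose first that $N_*\le\Lambda$ and $\mu>\Lambda$. Take $I=[1,1+2l]$,
where $2l\le1/4$ is the first $\tau$ with $16\tau^2=F$. On $I$ we have
$\gamma\le1/16$, so \eqref{alpha} and \eqref{Sout} give
$V_0\le-\beta_*/8$. Also $f\le128\,l^2\psi_*$. Thus \eqref{thick} holds with
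$V_1=\beta_*/8=\mu\psi_*/8$.

In the remaining cases take $l=\Lambda/(6N_*)$ and $I=[1+l,1+3l]$. Lemma
\ref{barrier} gives $V_0<0$ on $[1,1+3l]$. On this interval $N$ and $\psi$
change by at most a factor $1+\e\Lambda$. On $I$ we have $F\ge1/7$ by
\eqref{d1}. By \eqref{V}, we then have \eqref{thick} with
$V_1=\psi_*N_*^2/40$. This proves the claim. Note that $b<x_2$.

Let $q=f\Re(\tR'/\tR)$. On $[1,x_2]$ it satisfies $q'\ge|V|-q^2/f$. At
points of $I$ where $q\le0$, Lemma \ref{inner} and \eqref{thick} give
$q^2/f\le V_1/2$. There $q'\ge V_1/2$ and $|q|\le lV_1/2$. Hence $q$, and
with it $\Theta$, is nonnegative at $b-l$. Next, on $[1,x_2]$,
\[\bigl(f\Re(\tR'\overline{\tR})\bigr)'=f|\tR'|^2+|V||\tR|^2
\ge2\sqrt{|V|/f}\;\bigl|f\tR'\overline{\tR}\bigr| .\]
Dividing by the flux, we obtain
$(\operatorname{arsinh}\Theta)'\ge2\sqrt{|V|/f}$. By \eqref{thick},
$\Theta(x_2)\ge\sinh6>2e^3$. This contradicts Lemma \ref{outer}.
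\end{proof}

\section{Localized energy spaces}

From now on, implicit constants may depend on the black hole and on $\m$.
Let $0\le\chi_0(r)\le1$ be a smooth cutoff that equals $1$ near $r_+$ and
vanishes for large $r$. Set
\[\tv=t-\int_r^\infty\chi_0\frac GF\,dr,\qquad
\tilde\phi_i=\phi_i-\int_r^\infty\chi_0\,a_iv_i\frac GF\,dr .\]
In these coordinates the metric extends smoothly across the future event
horizon. The level sets of $\tv$ are space-like, and $\tv\le t$. We fix
$r_e<r_+$ close to $r_+$ and work in $\M_R=\{\tv\ge0,\ r\ge r_e\}$. The
norms $LE^1$ and $LE^*$ are those of the introduction, taken over $\M_R$.
They do not degenerate at the horizon or at the trapped set. The energy is
\[E[u](\tv_0)=\int_{\tv=\tv_0,\ r\ge r_e}\bigl(|\partial_\tv u|^2+|\partial_ru|^2
+r^{-2}|\nabla_\theta u|^2\bigr)\,r^{2n-1}dr\,d\theta .\]

Let $L(\omega)=e^{i\omega\tv}(\Box-\m^2)e^{-i\omega\tv}$. A mode with
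$\Im\omega\ge0$ is a solution $\Phi$ of $L(\omega)\Phi=0$ that is $H^1$ on
bounded subsets of $\{r\ge r_e\}$ and is outgoing. The latter means that
\begin{itemize}
\item $\Phi\in H^1$, if $\Im\omega>0$;
\item $(\partial_r-i\operatorname{sgn}(\omega)\sqrt\E)\Phi\in L^2$, if
$\omega$ is real and $|\omega|>\m$;
\item $\partial_r\Phi,\ \Phi/r\in L^2$, if $\omega$ is real and
$|\omega|\le\m$.
\end{itemize}
We can now state the main result.

\begin{theorem}\label{main}
There is an absolute constant $\e>0$ so that the following hold on every
subextremal $(1+2n)$-dimensional Myers-Perry space-time that satisfies
\eqref{hyp}.

(i) For every $\m\ge0$, there is no nonzero mode with $\Im\omega\ge0$.

(ii) Let $u$ be a smooth solution of $\Box u=h$ in $\M_R$ that vanishes for
large $r$ on each bounded time interval. Then
\begin{equation}\label{LE}
\sup_{\tv\ge0}E[u](\tv)+\|u\|_{LE^1}^2\lesssim\sum_{j=0}^1
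\Bigl(E[\partial_\tv^ju](0)+\|\partial_\tv^jh\|_{LE^*}^2\Bigr).
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{main}}

Besides \eqref{flat}, we use two standard estimates. Write
\[\|\Phi\|_{1,I}=\|\nabla\Phi\|_{L^2(r\in I)}+\la\omega\ra\|\Phi\|_{L^2(r\in I)} .\]
The first is the red-shift estimate \cite{DR}, \cite[Section 7]{DR2}, which
holds at any Killing horizon of positive surface gravity. Applied to
$e^{-i\omega\tv}\Phi$ with $\Im\omega\ge0$, it states that for some
$r_+<r_1<r_2$,
\begin{equation}\label{red}
\|\Phi\|_{1,[r_e,r_1]}\lesssim\|\Phi\|_{1,[r_1,r_2]}
+\|L(\omega)\Phi\|_{L^2(r\le r_2)} .
\end{equation}
The mass term has a favorable sign, because the red-shift field can be taken
to have negative divergence near the horizon. By Friedrichs' lemma,
\eqref{red} applies whenever $\Phi\in H^1$ and $L(\omega)\Phi\in L^2$
locally.

The second is the limiting absorption principle in $\R^{2n}$, $n\ge3$
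\cite{Ag}, \cite{Je}. The free resolvent maps $\la r\ra^{-2}L^2$ to
$\la r\ra^2H^2$. It is continuous in the spectral parameter up to either
side of $[0,\infty)$, including the origin, and its boundary values are
outgoing.

We first fix $m\in\Z^n$ and consider only functions with these azimuthal
numbers. Let $\mathcal D=\{\Phi\in H^1:L(0)\Phi\in L^2\}$. The following
lemma contains part (i) of the theorem.

\begin{lemma}\label{res}
There are no nonzero modes with $\Im\omega\ge0$. For $\Im\omega>0$, the map
$L(\omega):\mathcal D\to L^2$ is invertible. The inverse is bounded from
$\la r\ra^{-2}L^2$ to $\la r\ra^2H^1$, uniformly for bounded $\omega$. It
extends weakly continuously to real $\omega$, where it gives the outgoing
solution.
\end{lemma}

\begin{proof}
Let $\Phi$ be a mode with real $\omega$, and expand it in joint
eigenfunctions. Near the horizon, the two solutions of the radial equation
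behave in the new coordinates like $1$ and $(x-x_+)^{2i\kappa}$, or like $1$
and $\log(x-x_+)$ if $\kappa=0$. Only the first is in $H^1$. So each
component is ingoing and outgoing, and Theorem \ref{real} gives $\Phi=0$ for
$r>r_+$. By \eqref{red}, $\Phi=0$.

By \eqref{box}, for fixed $m$ the operator $L(\omega)$ acts as an elliptic
operator in $r>r_+$. In the Cartesian coordinates
$\sqrt{x+a_i^2}\,\theta_i$, it differs at infinity from the flat operator by
terms with coefficients $O(r^{2-2n})$. We combine \eqref{red}, interior
ellipticity, and the free resolvent. For $\Phi\in\mathcal D$ and some large
$r_3$, this gives
\begin{align}
\|\Phi\|_{H^1}&\lesssim\|L(\omega)\Phi\|_{L^2}+\|\Phi\|_{L^2(r\le r_3)},
\label{F1}\\
\|\la r\ra^{-2}\Phi\|_{H^1}&\lesssim\|\la r\ra^2L(\omega)\Phi\|_{L^2}
+\|\Phi\|_{L^2(r\le r_3)}.\label{F2}
\end{align}
The first bound is uniform on compact subsets of $\{\Im\omega>0\}$, and the
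second on bounded subsets. By well-posedness and the usual energy
inequality, $L(\omega)$ is invertible when $\Im\omega$ is large. So by
\eqref{F1} it is Fredholm of index zero throughout $\Im\omega>0$.

Suppose that $L(\omega)\Phi=h$ with $\Im\omega>0$. Let $\Phi_0$ and $h_0$ be
the corresponding functions on $r>r_+$ in the original coordinates. Multiply
\eqref{box} by $\Pi\,\overline{\omega\Phi_0}$, integrate, and take imaginary
parts. There is no boundary term, as $\Phi_0$ contains a positive power of
$x-x_+$. Since $\Im(\bar\omega(\omega-A)^2)=(|\omega|^2-A^2)\Im\omega$, we
obtain
\begin{equation}\label{large}
|\omega|\,\Im\omega\,\|\Phi_0\|_{L^2}\lesssim\|h_0\|_{L^2}\le\|h\|_{L^2}
\qquad\text{if }|\omega|\ge\sup_{x\ge x_+}|A| .
\end{equation}

We now deform the parameters to $sa_i$, $0\le s\le1$, adjusting $M$ so that
$x_+$ stays fixed. As $s$ decreases, neither $w(x_+)$ nor $(N/v_1)(x_+)$
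decreases. So these black holes are subextremal and satisfy \eqref{hyp}, and
the estimates above are uniform in $s$.

For bounded $\omega$ close to the real axis, the last term in \eqref{F2} can
be dropped, uniformly in $s$. If not, a normalized sequence of
counterexamples would have a nonzero weak limit. This limit would solve
$L(\omega)\Phi=0$ for some $s$ and some real $\omega$. By the continuity of
the free resolvent it would be outgoing, which is impossible.

Together with \eqref{large}, this confines all modes, for all $s$, to the
interior of one compact set $\mathcal K\subset\{\Im\omega>0\}$. By
\eqref{F1} and compactness, $L(\omega)^{-1}:L^2\to H^1$ is bounded on
$\partial\mathcal K$ uniformly in $s$. Consider the set of $s$ for which
$\mathcal K$ contains no mode. It contains $0$ by \eqref{large}, and it is
open by \eqref{F1}. On this set the maximum principle bounds
$L(\omega)^{-1}$ uniformly on $\mathcal K$. At a limit point, weak limits
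then show that $L(\omega)$ is onto, and hence invertible. So the set is also
closed, and it contains $s=1$.

The uniform bound for the inverse follows. Every weak limit of
$L(\omega)^{-1}h$ at a real frequency is an outgoing solution, and that
solution is unique.
\end{proof}

From now on $\m=0$. We need a bound on the real axis that is uniform in $m$.
The multipliers below are of the type used in \cite{DRS}.

\begin{lemma}\label{high}
Fix $r_3>r_2$. If $\omega$ is real and $h$ is smooth and supported in
$r\le r_3$, then
\[\|L(\omega)^{-1}h\|_{1,[r_e,r_3]}\lesssim\la\omega\ra\|h\|_{L^2},\]
uniformly in $\omega$ and $m$.
\end{lemma}

\begin{proof}
We may take $\omega\ge0$. The operator $\varrho L(\omega)$ commutes with the
projections onto joint eigenfunctions. The quadratic form of
$C\la\omega\ra^2-\mathbf U(x_+)$ is equivalent to
$\|\nabla_\theta\Phi\|^2+\la\omega\ra^2\|\Phi\|^2$. So it suffices to treat a
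single component $\Phi$. Its total frequency is given by
$\lambda^2=1+\omega^2+(B+T)(x_+)$. If $\lambda$ is bounded, so are $\omega$
and $m$, and Lemma \ref{res} applies.

It is thus enough to prove the bound along a subsequence of any sequence
with $\lambda\to\infty$. We may assume that $p_i$, $\omega/\lambda$,
$m_i/(\lambda\sqrt{p_i})$, and $T/\lambda^2$ converge. The limiting data are
not in the case excluded in Lemma \ref{trap}. Let $\omega_\infty$ and
$\omega_H$ be the limits of $\omega/\lambda$ and $(\omega-A(x_+))/\lambda$.

Put $d\rho=dr/F$ and $\varphi=(\Pi/r)^{1/2}R$. In this proof a prime denotes
$d/d\rho$. Then
\[\varphi''+q\varphi=H,\qquad
q=4xFPV_0-(\Pi/r)^{-1/2}\bigl((\Pi/r)^{1/2}\bigr)'',\]
and the source $H$ satisfies
\[\mathcal N:=\int|H|\,(|\varphi'|+\lambda|\varphi|)\,d\rho
\lesssim\|h\|_{L^2}\|\Phi\|_{1,[r_e,r_3]} .\]
Let $q_\infty=\lim q/\lambda^2$. By Lemma \ref{trap}, the set
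$\{q_\infty\le0\}$ is empty, or an interval whose finite endpoints are
simple zeros, or a single nondegenerate minimum.

Unless $\omega_\infty$ and $\omega_H$ are both positive, $q_\infty$ is
negative somewhere. If $\omega_\infty=0$, this happens for large $r$. If
$\omega_\infty>0\ge\omega_H$, it follows from \eqref{Sin}.

We also record the behavior at the ends. Everywhere
$q'=O(\lambda^2Fr^{-3})$. Near the horizon, $q\gtrsim\lambda^2$ if
$\omega_H\ne0$. If $\omega_H=0$, then by \eqref{Sin} we have $q_\infty<0$,
$-q'\gtrsim\lambda^2F$, and $q\ge-C\lambda^2F$ there. Near infinity,
$q\gtrsim\lambda^2$ if $\omega_\infty>0$. If $\omega_\infty=0$, then
$q_\infty<0$, $q'\gtrsim\lambda^2r^{-3}$, and $q\ge-C\lambda^2r^{-2}$ there.

For real functions $y$ and $g$, the current
\[J=y(|\varphi'|^2+q|\varphi|^2)+g\Re(\varphi'\bar\varphi)-\tfrac12g'|\varphi|^2\]
satisfies
\begin{equation}\label{current}
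J'=(y'+g)|\varphi'|^2+\bigl((yq)'-gq-\tfrac12g''\bigr)|\varphi|^2
+\Re\bigl(\bar H(2y\varphi'+g\varphi)\bigr).
\end{equation}
We take $g$ compactly supported, and we use the bounded function
\[y=\sinh\Bigl(C_1\int_{\rho_0}^\rho Fr^{-2}\,d\rho\Bigr).\]
The boundary conditions give $|J|\lesssim\lambda|W|$ at $\rho=\pm\infty$,
where $W=\Im(\varphi'\bar\varphi)$ and $|W'|\le|H\varphi|$. If
$\omega_\infty$ and $\omega_H$ are positive, then $W$ has opposite signs at
the two ends, and the boundary terms are $O(\mathcal N)$. In any case, for a
fixed interval $I_0$, they are bounded by a multiple of
\begin{equation}\label{bdy}
\mathcal N+\int_{I_0}\bigl(|\varphi'|^2+\lambda^2|\varphi|^2\bigr)\,d\rho .
\end{equation}

Suppose first that $q_\infty$ has no double zero. Choose $\rho_0$ and $I_0$
inside $\{q_\infty<0\}$ if this set is nonempty, and arbitrarily otherwise.
Then $yq_\infty'>0$ at the zeros of $q_\infty$. For large $C_1$ we have
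$(yq_\infty)'>0$ on $\{q_\infty\ge0\}$. By the behavior at the ends, outside
a compact set we have $(yq_\infty)'>0$ and $(yq)'\ge0$. Now take $g\ge0$,
supported in $\{q_\infty<0\}$, so large that $(yq_\infty)'-gq_\infty>0$
everywhere. When \eqref{bdy} is needed, we enlarge $g$ on $I_0$ to absorb
the integral there. Integrating \eqref{current} gives, for large $\lambda$,
\[\|\Phi\|_{1,[r_1,r_3]}^2\lesssim\mathcal N .\]

Suppose next that $q_\infty$ has a double zero. Then $\omega_\infty$ and
$\omega_H$ are positive, so $\lambda\approx\omega$. Let $\rho_0$ be the
nearby critical point of $q$, and let $g$ be $y'$ times a cutoff to a small
fixed neighborhood of the double zero. For large $C_1$, the function
$(yq)'-gq$ is nonnegative, and on compact sets it is
$\gtrsim\lambda^2(\rho-\rho_0)^2$. On a compact interval around $\rho_0$,
the uncertainty principle gives
\[\lambda\int|\varphi|^2\,d\rho\lesssim
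\int\bigl(|\varphi'|^2+\lambda^2(\rho-\rho_0)^2|\varphi|^2\bigr)\,d\rho .\]
This absorbs the term with $g''$, and it yields
$\|\Phi\|_{1,[r_1,r_3]}^2\lesssim\la\omega\ra\mathcal N$.

In both cases, \eqref{red} and the bound for $\mathcal N$ complete the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $h$ first be smooth and compactly supported in $\{\tv>0,\ r\le r_3\}$,
with fixed $m$. Let $u$ be the solution with vanishing data. For a large
$c$, it is the inverse Fourier transform of
$\Phi(\omega)=L(\omega)^{-1}\hat h(\omega)$ along $\Im\omega=c$.

We wish to move this contour to the real axis. By Lemma \ref{res}, $\Phi$ is
holomorphic in $\Im\omega>0$ and weakly continuous down to the axis, with
values in $H^1(r\le r_3)$. The function $\hat h$ decays rapidly in the strip
$0\le\Im\omega\le c$. So $\Psi=(\omega+i)^3\Phi$ is bounded on both edges of
the strip, where on the real axis we use Lemma \ref{high}. Inside the strip,
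\eqref{large}, interior ellipticity, and \eqref{red} give
$\Psi=O(1/\Im\omega)$. For real $b$, apply the maximum principle to
$((\omega-b)^2-1)\Psi$ on the rectangle $|\Re\omega-b|\le1$. This shows that
$\Psi$ is bounded in the strip, and so the contour can be moved.

Lemma \ref{high} and Plancherel's theorem now give
\begin{equation}\label{loc}
\|u\|_{H^1(\M_R\cap\{r\le r_3\})}\lesssim\|h\|_{L^2}+\|\partial_\tv h\|_{L^2}.
\end{equation}
The constant does not depend on $m$. By orthogonality and density,
\eqref{loc} holds for all $h$ that are supported in $r\le r_3$ and vanish
for small $\tv$.

Now let $u$ be general. Choose $r_4$ so large that in $r\ge r_4$ the metric
agrees with a small stationary perturbation of the Minkowski metric, for
which \eqref{flat} holds \cite{MS}, \cite{MT}. Cut off $h$ and the data of
$u$ to $r\ge r_4$, leaving them unchanged in $r\ge2r_4$. Let $u_\infty$ be
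the corresponding solution for the perturbed Minkowski metric. Let
$\chi_1(r)$ equal $1$ for $r\le3r_4$ and $0$ for $r\ge4r_4$. Let
$\chi_2(\tv)$ equal $1$ near $0$ and vanish for $\tv\ge1$. Put
\[u_1=(1-\chi_1)u_\infty+\chi_1\chi_2u,\qquad u_2=u-u_1 .\]
By \eqref{flat} and the energy inequality on $0\le\tv\le1$, the function
$u_1$ obeys the bound in \eqref{LE}. The function $u_2$ has vanishing data,
and
\[\Box u_2=\chi_1(1-\chi_2)h+[\Box,\chi_1]u_\infty-[\Box,\chi_1\chi_2]u .\]
This source is supported in $r\le4r_4$. It vanishes for small $\tv$ by
finite speed of propagation. The same two estimates, applied also after
commuting with $\partial_\tv$, control it and its time derivative in $L^2$
by the right side of \eqref{LE}.

Thus \eqref{loc} bounds $u_2$ in $H^1(\M_R\cap\{r\le5r_4\})$. Given this,
\eqref{flat} applies to $(1-\chi_1)u_2$. Finally, the energy inequality on
time intervals of unit length bounds the energy of $\chi_1u_2$ uniformly in
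$\tv$. This proves \eqref{LE}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators
and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{2} (1975).

\bibitem{AB} L. Andersson and P. Blue, \emph{Hidden symmetries and decay for
the wave equation on the Kerr spacetime}, Ann. of Math. \textbf{182} (2015).

\bibitem{BT} M. Bellon and M. Talon, \emph{The quantum Neumann model:
asymptotic analysis}, arXiv:hep-th/0507207.

\bibitem{CPWZ} M. Cveti\v c, C. N. Pope, B. F. Whiting, and H. Zhang,
\emph{Mode stability for massless scalars in five-dimensional black hole
backgrounds}, arXiv:2207.01653.

\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{The red-shift effect and
radiation decay on black hole spacetimes}, Comm. Pure Appl. Math.
\textbf{62} (2009).

\bibitem{DR2} M. Dafermos and I. Rodnianski, \emph{Lectures on black holes
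and linear waves}, arXiv:0811.0354.

\bibitem{DRS} M. Dafermos, I. Rodnianski, and Y. Shlapentokh-Rothman,
\emph{Decay for solutions of the wave equation on Kerr exterior spacetimes
III: the full subextremal case $|a|<M$}, Ann. of Math. \textbf{183} (2016).

\bibitem{DFMRS} O. Dias, P. Figueras, R. Monteiro, H. Reall, and J. Santos,
\emph{An instability of higher-dimensional rotating black holes},
arXiv:1001.4527.

\bibitem{FS} F. Finster and J. Smoller, \emph{Error estimates for
approximate solutions of the Riccati equation with real or complex
potentials}, Arch. Ration. Mech. Anal. \textbf{197} (2010).

\bibitem{FKK} V. Frolov, P. Krtou\v s, and D. Kubiz\v n\'ak,
\emph{Separability of Hamilton-Jacobi and Klein-Gordon equations in general
Kerr-NUT-AdS spacetimes}, J. High Energy Phys. \textbf{02} (2007), 005.

\bibitem{GG} M. Giorgi and A. Grassi, \emph{On mode stability via
Seiberg-Witten theory}, arXiv:2612.02455.

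\bibitem{H} P. Hintz, \emph{Mode stability for the Klein-Gordon equation on
subextremal Kerr-de Sitter spacetimes}, arXiv:2608.25868.

\bibitem{Ig} T. Igata, \emph{Stable bound orbits in six-dimensional
Myers-Perry black holes}, arXiv:1411.6102.

\bibitem{Je} A. Jensen, \emph{Spectral properties of Schr\"odinger operators
and time-decay of the wave functions. Results in $L^2(\R^m)$, $m\ge5$}, Duke
Math. J. \textbf{47} (1980).

\bibitem{LM} P. Laul and J. Metcalfe, \emph{Localized energy estimates for
wave equations on high-dimensional Schwarzschild space-times}, Proc. Amer.
Math. Soc. \textbf{140} (2012).

\bibitem{LMTT} P. Laul, J. Metcalfe, S. Tikare, and M. Tohaneanu,
\emph{Localized energy estimates for wave equations on $(1+4)$-dimensional
Myers-Perry space-times}, arXiv:1401.0465.

\bibitem{MMTT} J. Marzuola, J. Metcalfe, D. Tataru, and M. Tohaneanu,
\emph{Strichartz estimates on Schwarzschild black hole backgrounds}, Comm.
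Math. Phys. \textbf{293} (2010).

\bibitem{MS} J. Metcalfe and C. D. Sogge, \emph{Long-time existence of
quasilinear wave equations exterior to star-shaped obstacles via energy
methods}, SIAM J. Math. Anal. \textbf{38} (2006).

\bibitem{MT} J. Metcalfe and D. Tataru, \emph{Global parametrices and
dispersive estimates for variable coefficient wave equations}, Math. Ann.
\textbf{353} (2012).

\bibitem{M} C. S. Morawetz, \emph{Time decay for the nonlinear Klein-Gordon
equation}, Proc. Roy. Soc. London Ser. A \textbf{306} (1968).

\bibitem{MP} R. C. Myers and M. J. Perry, \emph{Black holes in higher
dimensional space-times}, Ann. Physics \textbf{172} (1986).

\bibitem{P} P.-B. Peters, \emph{Price's law for scalar waves on $1+4$
dimensional subextremal Myers-Perry spacetimes}, arXiv:2610.33812.

\bibitem{Sb} J. Sbierski, \emph{Characterisation of the energy of Gaussian
beams on Lorentzian manifolds: with applications to black hole spacetimes},
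Anal. PDE \textbf{8} (2015).

\bibitem{Sch} V. Schlue, \emph{Decay of linear waves on higher-dimensional
Schwarzschild black holes}, Anal. PDE \textbf{6} (2013).

\bibitem{SR1} Y. Shlapentokh-Rothman, \emph{Quantitative mode stability for
the wave equation on the Kerr spacetime}, Ann. Henri Poincar\'e \textbf{16}
(2015).

\bibitem{SR2} Y. Shlapentokh-Rothman, \emph{Exponentially growing finite
energy solutions for the Klein-Gordon equation on sub-extremal Kerr
spacetimes}, Comm. Math. Phys. \textbf{329} (2014).

\bibitem{TT} D. Tataru and M. Tohaneanu, \emph{A local energy estimate on
Kerr black hole backgrounds}, Int. Math. Res. Not. (2011), no. 2.

\bibitem{W} B. F. Whiting, \emph{Mode stability of the Kerr black hole},
J. Math. Phys. \textbf{30} (1989).

\end{thebibliography}

\end{document}
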